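\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Depth of powers of cycles]{A short proof of the depth formula for powers of edge ideals of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subseteq S=\Bbbk[x_1,\ldots,x_n]$ be the edge ideal of the $n$-cycle, where $n\ge5$. Minh, Trung and Vu determined the depth of $S/I^t$ for every $t$, the essential case being
$$\depth S/I^t=\left\lceil\frac{n-t+1}{3}\right\rceil\qquad\text{for }2\le t\le n/2.$$
We give a short, elementary proof of their theorem. The lower bound comes from the depth lemma and a count of vertices and isolated edges. The upper bound comes from a colon ideal of $I^t$ that is the intersection of two primes.
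\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

For a homogeneous ideal $I$ of a polynomial ring $S=\Bbbk[x_1,\ldots,x_n]$ over a field, the sequence $\depth S/I^t$ is eventually constant by a theorem of Brodmann \cite{Br}. Nothing more holds in general: H\`a, Nguyen, Trung and Trung \cite{HNTT} realized every eventually constant sequence of non-negative integers by a monomial ideal.

Much more is known for the edge ideal $I(G)=(x_ix_j\mid\{i,j\}\in E(G))$ of a simple graph $G$. Morey \cite{Mo} bounded the depth of its powers from below when $G$ is a tree, and Trung \cite{T} found the limit depth for every $G$. B\u{a}l\u{a}nescu and Cimpoea\c{s} \cite{BC} computed the whole sequence for paths. The subject of this paper is the corresponding result for cycles, due to Minh, Trung and Vu \cite[Theorem 1.1]{MTV1}.

\begin{thm}\label{thm_main}
For the cycle $C_n$ on $n\ge5$ vertices and any field $\Bbbk$,
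$$\depth S/I(C_n)^t=\begin{cases}
\lceil\frac{n-1}{3}\rceil&\text{if }t=1,\\[2pt]
\lceil\frac{n-t+1}{3}\rceil&\text{if }2\le t<\lceil\frac{n+1}{2}\rceil,\\[2pt]
1&\text{if $n$ is even and }t\ge n/2+1,\\
0&\text{if $n$ is odd and }t\ge(n+1)/2.
\end{cases}$$
\end{thm}

The difficulty lies in the second line, whose range is $2\le t\le n/2$. We know of two earlier routes to it. The proof in \cite{MTV1} uses Banerjee's theorem on even-connections \cite{B}, Betti splittings \cite{NV}, and separate inductions for paths and cycles. Recently, Wang and Lu \cite{WL} expressed $\depth S/I(G)^t$, for every graph $G$, as a minimum over certain sets of vertices. Their formula is far more general, but its proof needs Takayama's formula, the homology of secant complexes, and Frank's theorem on joins and ear decompositions.

Our proof of the second line needs only basic properties of depth and the depths of first powers. Write $I=I(C_n)$ and $\varphi(n,t)=\lceil\frac{n-t+1}{3}\rceil$. There are three steps.
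\begin{enumerate}
\item We show that $\depth S/(I^t+I(H))\ge\varphi(n,t)$ for every non-empty set $H$ of edges. This statement, and the idea of taking colons by leaf edges, are from \cite[Lemmas 3.2 and 3.8]{MTV1}. The new point is to count an isolated edge as three vertices. The two inductions and six cases of \cite{MTV1} then become one inductive step.
\item We deduce the same bound for $I^t+(x_1\cdots x_{2t})$ by splitting the monomial into disjoint edges. This ideal is $I^t$ itself, so the lower bound is proved. The splitting is that of \cite[Lemma 3.7]{MTV1}, where it is applied to $x_1\cdots x_{2t-2}$ and leaves $I^t:x_1\cdots x_{2t-2}$ to be analysed through even-connections. Taking one more edge removes that analysis altogether.
\item We exhibit a monomial $g$ for which $I^t:g$ is the intersection of two ideals generated by variables, and read off the upper bound. No induction or Betti splitting is needed. As in \cite{MTV1}, the monomial contains the product of the inner edges of a path; see \cite[Lemma 3.1]{T} and \cite[Section 3]{MTV2} for related constructions.
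\end{enumerate}
The third step also gives the upper bound for even $n$ and $t>n/2$, so the stability theorem of \cite{T} is not needed either. We do not consider the starlike trees that are also studied in \cite{MTV1}.

Section \ref{sec_pre} lists the standard facts that we use, and Section \ref{sec_cycles} contains the proof of Theorem \ref{thm_main}.

\section{Preliminaries}\label{sec_pre}

All polynomial rings are standard graded over a fixed field $\Bbbk$, and depth is taken with respect to the ideal of all variables. We write $[m]=\{1,\ldots,m\}$.

\subsection{Depth}

We use the depth lemma in the following form.

\begin{lem}\label{lem_depth}
Let $J,K\subseteq S$ be monomial ideals and let $f$ be a monomial. Then
\begin{enumerate}
\item $\depth S/J\ge\min\{\depth S/(J:f),\ \depth S/(J+(f))\}$;
\item $\depth S/(J\cap K)\ge\min\{\depth S/J,\ \depth S/K,\ \depth S/(J+K)+1\}$.
\end{enumerate}
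Equality holds in {\rm(2)} if $S/(J+K)$ has smaller depth than both $S/J$ and $S/K$.
\end{lem}

\begin{proof}
Apply \cite[Proposition 1.2.9]{BH} to the exact sequences
\begin{gather*}
0\to S/(J:f)\xrightarrow{\ f\ }S/J\to S/(J+(f))\to0,\\
0\to S/(J\cap K)\to S/J\oplus S/K\to S/(J+K)\to0.\qedhere
\end{gather*}
\end{proof}

Upper bounds will come from Rauf's inequality \cite[Corollary 1.3]{R}.

\begin{lem}\label{lem_rauf}
If $J$ is a monomial ideal and $g\notin J$ is a monomial, then $\depth S/J\le\depth S/(J:g)$.
\end{lem}

\subsection{Graphs and their edge ideals}

For a graph $G$, put $S_G=\Bbbk[x_v\mid v\in V(G)]$. We identify an edge $\{u,v\}$ with the monomial $x_ux_v$, and write $I(H)$ for the ideal generated by a set $H$ of edges. The depth of $S_G/I(G)$ is additive over the connected components of $G$, since depth is additive under tensor products over $\Bbbk$. The path on $n$ vertices is denoted by $P_n$.

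The next identity is \cite[Lemma 2.10]{Mo}.

\begin{lem}\label{lem_leaf}
Let $T$ be a set of edges, and suppose that $x_ux_v$ is the only edge of $T$ containing $u$. Then $I(T)^t:x_ux_v=I(T)^{t-1}$ for all $t\ge2$.
\end{lem}

\begin{proof}
Let $h$ be a monomial such that a product of $t$ edges of $T$ divides $hx_ux_v$. If $x_ux_v$ is one of the factors, cancel it. Otherwise the product divides $hx_v$, and we discard one factor, choosing one that contains $v$ if possible. In both cases the product of the remaining $t-1$ edges divides $h$. The other inclusion is clear.
\end{proof}

Finally, we quote three classical facts. For (1), see \cite[Lemma 2.8]{Mo}. For (2), see \cite[Corollary 7.6.30]{J} or \cite{C}. Part (3) holds because powers of edge ideals of bipartite graphs have no embedded primes \cite[Theorem 5.9]{SVV}; it is used only for the third line of Theorem \ref{thm_main}.

\begin{lem}\label{lem_classical}
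The following hold.
\begin{enumerate}
\item $\depth S/I(P_n)=\lceil n/3\rceil$ for $n\ge1$.
\item $\depth S/I(C_n)=\lceil(n-1)/3\rceil$ for $n\ge3$.
\item If $n$ is even, then $\depth S/I(C_n)^t\ge1$ for all $t\ge1$.
\end{enumerate}
\end{lem}

\begin{rem}
For $t\ge2$ we use only the inequalities $\ge$ in (1) and (2), and these follow from Lemma \ref{lem_depth}(1) with $f=x_2$. Indeed, the numbers $p_n=\depth S/I(P_n)$ satisfy $p_1=p_2=p_3=1$, and for $n\ge4$ that lemma gives $p_n\ge1+\min\{p_{n-3},p_{n-2}\}$ and $\depth S/I(C_n)\ge\min\{1+p_{n-3},p_{n-1}\}$.
\end{rem}

\section{Depth functions of powers of cycles}\label{sec_cycles}

From now on $n\ge5$ and $I=I(C_n)$. The edges of $C_n$ are $e_i=x_ix_{i+1}$ for $i\in[n]$, where $x_{n+1}=x_1$.

We begin with the lower bound. An \emph{isolated edge} of a graph $G$ is a connected component with exactly two vertices. Put
$$w(G)=|V(G)|+\#\{\text{isolated edges of }G\}.$$

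\begin{lem}\label{lem_weight}
Let $G$ be an induced subgraph of $C_n$, let $H\subseteq E(G)$, and let $t\ge1$. If $G=C_n$, assume that $H\neq\emptyset$ and $t\ge2$. Then
$$\depth S_G/(I(G)^t+I(H))\ge\frac{w(G)-t+1}{3}.$$
\end{lem}

\begin{proof}
Put $T=E(G)\setminus H$ and $J=I(G)^t+I(H)=I(T)^t+I(H)$. We use induction on $t+|T|$.

Suppose that $t=1$ or $T=\emptyset$, so that $J=I(G)$. If $G=C_n$, then $w(G)=n$ and $t\ge2$, and Lemma \ref{lem_classical}(2) gives the bound. Otherwise $G$ is a disjoint union of paths. A component with $s$ vertices contributes $\lceil s/3\rceil$ to the depth and at most $3\lceil s/3\rceil$ to $w(G)$, so the depth is at least $w(G)/3$.

Now let $t\ge2$ and $T\ne\emptyset$. By hypothesis $T$ is not the whole cycle, so it has an edge $e=x_ux_v$ such that $u$ lies on no other edge of $T$. The ideal $J+(e)$ satisfies the required bound by induction, applied to $(G,H\cup\{e\},t)$. By Lemma \ref{lem_depth}(1), it remains to treat $J:e$.

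Let $Z$ be the set of vertices joined to $u$ or $v$ by an edge of $H$. By Lemma \ref{lem_leaf},
$$J:e=(I(T)^t:e)+(I(H):e)=I(T)^{t-1}+I(H)+(x_z\mid z\in Z).$$
Hence, with $G'=G-Z$ and $H'=H\cap E(G')$,
$$S_G/(J:e)\cong S_{G'}/(I(G')^{t-1}+I(H')).$$
We have $G'\ne C_n$, because if $G=C_n$, then the second edge at $u$ lies in $H$ and $Z\ne\emptyset$. So the induction hypothesis applies to $(G',H',t-1)$, and it gives the required bound provided that
\begin{equation}\label{eq_weight}
w(G')\ge w(G)-1.
\end{equation}
Each vertex of $Z$ lies in a component of $G$ with at least three vertices, so deleting $Z$ destroys no isolated edge. Since $u$ and $v$ have degree at most two, $|Z|\le2$. If $|Z|=2$, then $e$ becomes a new isolated edge in $G'$. This proves \eqref{eq_weight}.
\end{proof}

The next lemma removes the assumption that $H$ is non-empty.

\begin{lem}\label{lem_lower}
If $2\le t\le n/2$, then $\depth S/I^t\ge\varphi(n,t)$.
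\end{lem}

\begin{proof}
For $1\le j\le t$, put $f_j=e_1e_3\cdots e_{2j-1}=x_1x_2\cdots x_{2j}$. We show by induction on $j$ that
\begin{equation}\label{eq_lower}
\depth S/(I^t+I(H)+(f_j))\ge\varphi(n,t)\quad\text{for every }H\subseteq E(C_n).
\end{equation}
Since $f_t\in I^t$, the case $j=t$, $H=\emptyset$ is the assertion of the lemma.

For $j=1$, apply Lemma \ref{lem_weight} to $C_n$ and $H\cup\{e_1\}$. For $j\ge2$, put $J=I^t+I(H)$ and $e=e_{2j-1}$. As $2j\le n$, the monomials $e$ and $f_{j-1}$ are coprime, so
$$J+(f_j)=(J+(e))\cap(J+(f_{j-1})).$$
The quotient by $J+(e)$ has depth at least $\varphi(n,t)$ by Lemma \ref{lem_weight}. So do the quotients by $J+(f_{j-1})$ and by $J+(e)+(f_{j-1})$, by the induction hypothesis for $H$ and for $H\cup\{e\}$. Lemma \ref{lem_depth}(2) now gives \eqref{eq_lower}.
\end{proof}

We turn to the upper bound.

\begin{lem}\label{lem_upper}
Let $n=m+3r$ with $m\ge2$ and $r\ge0$, and assume that $r\ge1$ or that $n$ is even. Let $f$ be a product of $t-1$ edges of $C_n$, not necessarily distinct, with all their ends in $[m]$. Suppose that
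\begin{equation}\label{eq_condition}
x_ix_jf\in I^t\quad\text{whenever $1\le i<j\le m$ and $j-i$ is odd.}
\end{equation}
Then $\depth S/I^t\le r+1$.
\end{lem}

\begin{proof}
Cut $m+1,\ldots,n$ into $r$ consecutive triples. Let $F$ be the set of their $r$ middle vertices and $N$ the set of their $2r$ outer vertices. Put $g=f\prod_{i\in F}x_i$ and
\begin{align*}
P&=(x_i\mid i\in N)+(x_i\mid i\in[m]\text{ odd}),\\
Q&=(x_i\mid i\in N)+(x_i\mid i\in[m]\text{ even}).
\end{align*}
We claim that $I^t:g=P\cap Q$.

Since $r\ge1$ or $n$ is even, each edge inside $[m]$ has one odd and one even end. Every other edge meets $N$. Thus every monomial of $I^t$ has degree at least $t$ in the variables of $P$, while $g$ has degree exactly $t-1$ in them. Hence $I^t:g\subseteq P$, and likewise $I^t:g\subseteq Q$. Conversely, $P\cap Q$ is generated by the products $x_ix_j$ in \eqref{eq_condition} and the variables $x_i$ with $i\in N$. The former lie in $I^t:g$ by assumption. The latter do because $f\in I^{t-1}$ and each vertex of $N$ has a neighbour in $F$. This proves the claim.

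Now $S/(P+Q)=\Bbbk[x_i\mid i\in F]$ has depth $r$. Since $m\ge2$, both $S/P$ and $S/Q$ are polynomial rings in more than $r$ variables. By Lemma \ref{lem_rauf} and the equality case of Lemma \ref{lem_depth},
\[
\depth S/I^t\le\depth S/(P\cap Q)=r+1.\qedhere
\]
\end{proof}

Condition \eqref{eq_condition} is checked with one identity. For $i<j$ with $j-i$ odd,
\begin{equation}\label{eq_shift}
x_ix_j\cdot e_{i+1}e_{i+3}\cdots e_{j-2}=e_ie_{i+2}\cdots e_{j-1},
\end{equation}
where the product of edges on the left is empty if $j=i+1$. The right side has one more factor $e_\ell$ than the left. So $x_ix_jf\in I^t$ as soon as $f$ can be written as a product of $t-1$ edges that include $e_{i+1},e_{i+3},\ldots,e_{j-2}$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
The case $t=1$ is Lemma \ref{lem_classical}(2).

\smallskip
\noindent\textbf{Case 1.} $2\le t\le n/2$. The lower bound is Lemma \ref{lem_lower}. For the upper bound, put $r=\varphi(n,t)-1$ and $m=n-3r$. Then $r\ge1$, because $n-t+1\ge n/2+1>3$. Also $n-t-2\le3r\le n-t$, so $2\le t\le m\le t+2$. There are therefore at most $t-1$ edges $e_\ell$ with $2\le\ell\le m-2$. Multiply their product by a power of $e_1$ to obtain a product $f$ of exactly $t-1$ edges. By \eqref{eq_shift}, $f$ satisfies \eqref{eq_condition}, and Lemma \ref{lem_upper} gives $\depth S/I^t\le r+1=\varphi(n,t)$.

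\smallskip
\noindent\textbf{Case 2.} $n$ is even and $t\ge n/2+1$. Take $r=0$, $m=n$ and $f=x_1\cdots x_n\,e_1^{\,t-1-n/2}$. The edges on the left of \eqref{eq_shift} have indices of the same parity, so they all occur in one of the two factorizations
$$x_1\cdots x_n=e_1e_3\cdots e_{n-1}=e_2e_4\cdots e_n.$$
Thus \eqref{eq_condition} holds, and Lemma \ref{lem_upper} gives $\depth S/I^t\le1$. Equality follows from Lemma \ref{lem_classical}(3).

\smallskip
\noindent\textbf{Case 3.} $n$ is odd and $t\ge(n+1)/2$. We use the well-known socle element (see \cite{CMS}). The monomial $g=x_1\cdots x_n\,e_1^{\,t-(n+1)/2}$ has degree $2t-1$, so $g\notin I^t$. For each $i$, the monomial $x_1\cdots x_n/x_{i+1}$ is a product of $(n-1)/2$ edges, and multiplying it by $e_i$ gives $x_i\cdot x_1\cdots x_n$. Hence $x_ig\in I^t$ for all $i$, and $\depth S/I^t=0$.
\end{proof}

\end{document}
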